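\documentclass{article}
\usepackage{amssymb,amsmath}

\title{Full embedding theorems for Hilbert categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\C}{\cat{C}}
\newcommand{\M}{\cat{M}}
\newcommand{\T}{\cat{T}}
\newcommand{\Hilb}{\cat{Hilb}}
\newcommand{\End}{\cat{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tensor}{\otimes}
\newcommand{\field}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\inprod}[2]{\langle #1\,|\,#2 \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]%
{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}%
{\nobreak\hfill$\Box$\end{trivlist}}

\begin{document}
\maketitle

\begin{abstract}
  Every small pre-Hilbert category whose tensor product preserves
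  biproducts and kernels has a full, exact, strong monoidal embedding
  into the Hilbert bimodules over a $*$-ring. Every tensor C*-category
  has a full embedding into the endomorphisms of a C*-algebra. Neither
  a generator nor duals are required. We then give two exact criteria
  for more special algebras. A tensor W*-category is a full category of
  endomorphisms with conditional expectation of a $\sigma$-finite factor
  if and only if its unit is simple and its objects have commuting,
  faithful, normal left and right inverses. This extends the realisation
  theorems of Popa and Yamagami to infinite index. A braided tensor
  C*-category with dagger kernels is a full category of endomorphisms of
  a simple unital C*-algebra if and only if it has no zero divisors and
  satisfies a descent condition. Some Hilbert categories are realised in
  this way over a simple C*-algebra, but over no von Neumann algebra.
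\end{abstract}

\section{Introduction}
\label{sec:introduction}

Mitchell's theorem presents any small Abelian category as a full, exact
subcategory of the modules over a ring~\cite{mitchell}. In search of a
counterpart for Hilbert spaces, Heunen~\cite{heunen} defined a
\emph{pre-Hilbert category} to be a dagger category in which:
\begin{enumerate}
  \item finite dagger biproducts and dagger equalisers exist;
  \item each dagger mono is a kernel;
  \item a symmetric dagger monoidal structure $(\tensor,I)$ is given.
\end{enumerate}
A \emph{Hilbert category} satisfies a boundedness axiom as well. His
theorem embeds Hilbert categories into the category $\Hilb$ of Hilbert
spaces. It falls short of Mitchell's in three ways, all raised at the
end of~\cite{heunen}: the unit must be a simple generator, the embedding
need not be full, and it need not preserve tensor products. Later work
added a completeness axiom and characterised $\Hilb$ itself, still using
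a simple generator~\cite{heunenkornell}, or developed the axioms without
a tensor product~\cite{dimeglio,dimeglioheunen}.

This article removes all three restrictions. That cannot be done with
$\Hilb$ as the target (see Appendix~\ref{sec:example}). We therefore let
the ring of scalars depend on the category, as Mitchell does. To have
tensor products we use bimodules, as Hai does for Abelian
categories~\cite{hai}. Our bimodules come from endomorphisms of the ring.

Operator algebraists know the resulting question as the realisation
problem: which tensor categories are full categories of bimodules, or of
endomorphisms, of an operator algebra? There is a complete answer for
tensor C*-categories in which:
\begin{enumerate}
  \item the unit is simple;
  \item every object has a dual.
\end{enumerate}
Following Popa's axiomatisation of standard invariants~\cite{popa}, all
of these have been realised over
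factors~\cite{yamagami,bhp,giorgettiyuan}. The countably generated ones
have been realised over separable simple C*-algebras~\cite{hhp}, and even
over Kirchberg algebras~\cite{kitamura}. But duals force
finite-dimensional hom-spaces and finite Jones index, whereas Hilbert
categories are meant to contain infinite-dimensional objects. Without
duals, Doplicher and Roberts construct actions on C*-algebras that need
not be full~\cite{doplicherroberts}, and outer actions of quantum groups
supply particular examples~\cite{vaes}. We know of no earlier general
full realisation theorem.

We prove three, none of which assumes duals or a generator.
\begin{enumerate}
  \item Theorem~\ref{thm:mitchell} is the analogue of Mitchell's
    theorem. It applies to pre-Hilbert categories with no base field,
    and to arbitrary tensor C*-categories.
  \item Theorem~\ref{thm:simple} determines which braided tensor
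    C*-categories with dagger kernels are realised over a simple
    C*-algebra. They include the categories of unitary representations
    of all groups.
  \item Theorem~\ref{thm:factor} determines which tensor W*-categories
    are realised by endomorphisms of a factor that have conditional
    expectations, of finite or infinite index. Roughly, Popa's commuting
    squares are needed and his Jones projections are not.
\end{enumerate}

Section~\ref{sec:tensor} fixes the setting, and
Section~\ref{sec:modules} reduces all three theorems to the construction
of a suitable module over the category. Section~\ref{sec:toeplitz} builds
one from Toeplitz matrices. This adapts the algebras of Cuntz, Pimsner
and Kumjian~\cite{cuntz,pimsner,kumjian}; Pimsner algebras are also the
tool of~\cite{kitamura}. Section~\ref{sec:simple} enlarges the module
until its algebra is simple, by a separation argument of the kind which
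shows that epimorphisms of C*-algebras are
surjective~\cite{hofmannneeb}. Section~\ref{sec:factors} treats factors.
There the left inverses are those of Longo and
Roberts~\cite{longoroberts}, and the idea of removing unwanted
intertwiners with an amalgamated free product is due to
Popa~\cite{popa} and Yamagami~\cite{yamagami}.
Section~\ref{sec:conclusion} says what remains open, and
Appendix~\ref{sec:example} separates the last two theorems by an example.

\section{Tensor categories}
\label{sec:tensor}

We write $Z \tensor f$ for $\id_Z \tensor f$, and likewise
$f \tensor Z$. An object is \emph{nonzero} when its identity is.

\begin{definition}
  A \emph{tensor category} is a small dagger monoidal category enriched
  in Abelian groups, with additive dagger and biadditive tensor product,
  in which $\sum_i f_i^\dag f_i=0$ implies that every $f_i$ is zero. A
  \emph{tensor C*-category} is a tensor category that is a complex
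  C*-category~\cite{glr} with bilinear tensor product. It is a
  \emph{tensor W*-category} when its hom-spaces have preduals and
  $\tensor$ is normal in each variable.
\end{definition}

A small pre-Hilbert category is a tensor category as soon as $\tensor$
preserves biproducts in each variable. Indeed, it is
additive~\cite{dimeglio}. If $f^\dag f=0$, then $f=kk^\dag f$ for the
dagger kernel $k$ of $f^\dag$, while $k^\dag f=0$; so $f=0$. Biproducts
extend this to sums.

Replacing objects by finite words of objects, we may and do assume that
the monoidal structure is strict and that the objects form a free monoid.

\begin{definition}
  Let $A$ be a unital $*$-ring, with involution written $\dag$. The
  category $\End(A)$ has as objects the $*$-homomorphisms
  $\rho \colon A \to A$, not necessarily unital. Its hom-sets are
  \[
    (\rho,\sigma) = \{ t \in \sigma(1)A\rho(1) \mid
      t\rho(a)=\sigma(a)t \mbox{ for all } a \in A \}.
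  \]
  Composition and dagger are those of $A$. The tensor product is
  $\rho \tensor \sigma = \rho\sigma$ on objects, and
  $s \tensor t = s\rho(t)$ when $s$ has domain $\rho$. For a C*-algebra
  we require $\rho$ to be linear, and for a von Neumann algebra normal.
\end{definition}

An object $\rho$ gives a Hilbert bimodule $\rho(1)A$, with inner product
$\inprod{x}{y}=x^\dag y$ and left action through $\rho$. The bimodule
maps $\rho(1)A \to \sigma(1)A$ are the multiplications by elements of
$(\rho,\sigma)$, and $x \tensor y \mapsto \rho(x)y$ identifies
$\sigma(1)A \tensor_A \rho(1)A$ with $\rho\sigma(1)A$. Thus $\End(A)$ is
a full monoidal subcategory of the Hilbert $A$-bimodules, with the
tensor product written in the order of composition.

\begin{definition}
  A \emph{full embedding} is a full, faithful, additive dagger functor
  $F \colon \C \to \End(A)$ that is monoidal with unitary coherence
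  maps. For a C*-category we require $F$ to be linear. It is
  \emph{exact} when, for every $f$ with a dagger kernel $k$, the
  bimodule map $F(k)$ has as its image the kernel of the bimodule map
  $F(f)$.
\end{definition}

An exact full embedding of a pre-Hilbert category preserves biproducts,
kernels and the dagger. As a functor to Hilbert bimodules and
adjointable maps, it therefore preserves finite limits and colimits.

\begin{lemma}
\label{lem:amplify}
  Let $F \colon \C \to \End(A)$ be a full embedding. Suppose $A$ is a
  unital C*-algebra and $Q$ a simple unital one, or that $A$ is a von
  Neumann algebra and $Q$ a factor. Then $X \mapsto F(X) \tensor \id$ is
  a full embedding into $\End(A \tensor Q)$, for the spatial tensor
  product of the relevant kind.
\end{lemma}
\begin{proof}
  An intertwiner $t$ from $\rho \tensor \id$ to $\sigma \tensor \id$
  commutes with $1 \tensor Q$. Its slices $(\omega \tensor \id)(t)$ are
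  central in $Q$, hence scalar. So $t \in A \tensor 1$.
\end{proof}

\section{Modules}
\label{sec:modules}

Our algebras will be endomorphism algebras of the unit in a larger
category, in which one can tensor with objects on one side only.

\begin{definition}
  A \emph{module} over a tensor category $\C$ is a dagger category $\M$,
  enriched in the same way, that contains $\C$ and has the same objects.
  It comes with additive dagger functors $Z \tensor (-) \colon \M \to \M$
  extending those of $\C$, such that $I \tensor a=a$ and
  $Z \tensor (Z' \tensor a) = (Z \tensor Z') \tensor a$, and such that
  \begin{equation}
  \label{eq:interchange}
    (f \tensor Y)(Z \tensor a) = (Z' \tensor a)(f \tensor X)
  \end{equation}
  for $f \colon Z \to Z'$ in $\C$ and $a \colon X \to Y$ in $\M$.

  The module is \emph{absorbing} when it has a dagger mono
  $v_X \colon X \to I$ for each $X$. A morphism $t \colon X \to Y$ of
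  $\M$ is \emph{central} when $t(X \tensor a)=(Y \tensor a)t$ for all
  $a \in \M(I,I)$.
\end{definition}

In a \emph{C*-module} or \emph{W*-module}, $\M$ is a C*- or W*-category,
and the inclusion and the functors $Z \tensor (-)$ are linear,
respectively normal. By~\eqref{eq:interchange}, all morphisms of $\C$
are central.

\begin{lemma}
\label{lem:functor}
  Let $\M$ be an absorbing module whose central morphisms all lie in
  $\C$, and put $A=\M(I,I)$. Then
  \[
    F(X) = \rho_X = v_X (X \tensor -) v_X^\dag, \qquad
    F(f) = v_Y f v_X^\dag
  \]
  define a full embedding $\C \to \End(A)$. It is exact if $fx=0$
  implies $x=kk^\dag x$ whenever $x \in \M(I,X)$ and $k$ is a dagger
  kernel of $f \colon X \to Y$ in $\C$.
\end{lemma}
\begin{proof}
  Take $v_I=\id$. The map $t \mapsto v_Y t v_X^\dag$ is a bijection from
  $\M(X,Y)$ to $\rho_Y(1)A\rho_X(1)$, and it matches the central
  morphisms with $(\rho_X,\rho_Y)$. So $F$ is a full and faithful dagger
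  functor. Put $v_{X,Y}=v_X(X \tensor v_Y)$. Then
  $\rho_X\rho_Y(a)=v_{X,Y}(X \tensor Y \tensor a)v_{X,Y}^\dag$, so that
  $v_{X \tensor Y}v_{X,Y}^\dag$ is a unitary
  $\rho_X\rho_Y \to \rho_{X \tensor Y}$. These unitaries are natural,
  since \eqref{eq:interchange} gives
  $F(f) \tensor F(g) = v_{X',Y'}(f \tensor g)v_{X,Y}^\dag$. They are
  coherent, since both induced maps
  $\rho_X\rho_Y\rho_Z \to \rho_{X \tensor Y \tensor Z}$ equal
  \[
    v_{X \tensor Y \tensor Z}
    \big(v_{X,Y}(X \tensor Y \tensor v_Z)\big)^\dag.
  \]
  The last claim holds because $x \mapsto v_X x$ identifies $\M(I,X)$
  with $\rho_X(1)A$.
\end{proof}

\section{The Toeplitz module}
\label{sec:toeplitz}

Let $\C$ be a tensor category. Choose a set of letters and an object
$|a|$ for each letter $a$, so that every object occurs and $I$ occurs
infinitely often. For a word $w=a_1 \cdots a_n$, put
$|w|=|a_1| \tensor \cdots \tensor |a_n|$.

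We consider matrices $t \colon X \to Y$ indexed by words, with entries
$t_{u,w} \in \C(X \tensor |w|, Y \tensor |u|)$, finitely many of them
nonzero in each row and column. They form a dagger category, on which
$Z \tensor (-)$ acts entrywise. For
$g \colon X \tensor |w| \to Y \tensor |u|$, let $[u,g,w]$ be the matrix
with entry $g \tensor |z|$ in position $(uz,wz)$ for each word $z$, and
zero elsewhere. Let $\T$ consist of the finite sums of such matrices.

\begin{lemma}
\label{lem:toeplitz}
  $\T$ is an absorbing module, with $f \in \C$ included as
  $[\emptyset,f,\emptyset]$. For each $t \in \T(X,Y)$ there is a dagger
  mono $v \in \T(I,I)$ such that $(Y \tensor v)^\dag t (X \tensor v)$
  lies in $\C$.
\end{lemma}
\begin{proof}
  We have $[u,g,w]^\dag=[w,g^\dag,u]$, and
  \[
    [u',g',w'][u,g,w] =
    \begin{cases}
      [u'z,\,(g' \tensor |z|)g,\,w] & \mbox{if } u=w'z, \\
      [u',\,g'(g \tensor |z|),\,wz] & \mbox{if } w'=uz, \\
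      0 & \mbox{otherwise.}
    \end{cases}
  \]
  So $\T$ is a dagger category. The module axioms hold entrywise. The
  morphisms $v_a=[a,\id,\emptyset] \colon |a| \to I$ are dagger monos
  with orthogonal ranges, so $\T$ is absorbing.

  Given $t=\sum_i [u_i,g_i,w_i]$, choose a letter $a$ with $|a|=I$ that
  occurs in no $u_i$ or $w_i$. The $(u,w)$-entry of
  $(Y \tensor v_a)^\dag t (X \tensor v_a)$ is $t_{au,aw}$. Only terms
  with $u_i=w_i=\emptyset$ contribute to it. Hence this morphism is
  $t_{\emptyset,\emptyset} \in \C(X,Y)$.
\end{proof}

\begin{theorem}
\label{thm:mitchell}
  Every tensor category $\C$ has a full embedding into $\End(A)$, for a
  unital $*$-ring $A$ in which $\sum_i a_i^\dag a_i=0$ implies that all
  $a_i$ vanish. For a tensor C*-category, $A$ can be taken to be a
  C*-algebra. In both cases the embedding is exact if every
  $(-) \tensor W$ preserves dagger kernels.
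\end{theorem}
\begin{proof}
  If $t \in \T(X,Y)$ is central, then
  $(Y \tensor v)^\dag t (X \tensor v)=t$ for every dagger mono
  $v \colon I \to I$. So $t$ lies in $\C$ by Lemma~\ref{lem:toeplitz},
  and Lemma~\ref{lem:functor} applies. The condition on sums follows by
  looking at diagonal entries.

  Now let $\C$ be a C*-category, with a faithful representation $\pi$ on
  Hilbert spaces. Then $\T$ acts by bounded operators on the spaces
  $\bigoplus_w \pi(X \tensor |w|)$. The norm of a matrix is the supremum
  of the norms of its finite submatrices, so $Z \tensor (-)$ is
  contractive. The norm closure $\overline{\T}$ is therefore an
  absorbing C*-module. Let $t$ be central in it, take $t'$ in $\T$ with
  $\|t-t'\|<\varepsilon$, and choose $v$ for $t'$ by
  Lemma~\ref{lem:toeplitz}. Then $t=(Y \tensor v)^\dag t (X \tensor v)$
  is within $\varepsilon$ of $\C(X,Y)$. So $t$ lies in $\C$.

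  Finally, let $k$ be a dagger kernel of $f$, and let $fx=0$ in $\T$ or
  $\overline{\T}$. Then $(f \tensor |u|)x_{u,w}=0$ for all $u,w$. If
  $k \tensor |u|$ is a kernel of $f \tensor |u|$, we get
  $x_{u,w}=(kk^\dag \tensor |u|)x_{u,w}$. Thus $x=kk^\dag x$.
\end{proof}

\begin{corollary}
\label{cor:prehilbert}
  A small pre-Hilbert category has an exact full embedding into some
  $\End(A)$ if and only if its tensor product preserves biproducts and
  kernels in each variable.
\end{corollary}
\begin{proof}
  Only necessity remains. The tensor product of $\End(A)$ is biadditive.
  For $t \colon \rho \to \rho'$, the bimodule map $t \tensor \sigma$ is
  the restriction of $t$ to $\rho\sigma(1)A$. So if $F$ is exact and
  $(f \tensor W)g=0$, then $F(g)=F(kk^\dag \tensor W)F(g)$, where $k$ is
  the dagger kernel of $f$. Hence $g$ factors through $k \tensor W$. The
  symmetry handles the other variable.
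\end{proof}

\section{Simple algebras}
\label{sec:simple}

In this section $\C$ is a tensor C*-category with $I \neq 0$, with
dagger kernels, and with a unitary braiding $c$. Two conditions will
decide whether the algebra can be simple.

\begin{definition}
\label{def:descent}
  $\C$ has \emph{no zero divisors} when tensor products of nonzero
  objects are nonzero. It satisfies \emph{descent} when the following
  holds. If $Z_n$ are nonzero objects, and
  $g_n \colon Z_n \tensor X \to Z_n \tensor Y$ and
  $h_n \colon X \tensor Z_n \to Y \tensor Z_n$ satisfy
  \begin{equation}
  \label{eq:cauchy}
    \| g_k \tensor Z_n - Z_k \tensor h_n \| \to 0
    \qquad \mbox{as } k,n \to \infty,
  \end{equation}
  then there is $f \colon X \to Y$ with $\|g_n - Z_n \tensor f\| \to 0$.
\end{definition}

Informally, a morphism on three wires that acts trivially on the first
and on the last must come from the middle one.

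Until Theorem~\ref{thm:simple}, assume that $\C$ has no zero divisors.
Call a C*-module \emph{cancellative} when $\|Z \tensor a\|=\|a\|$ for
all $Z \neq 0$.

\begin{lemma}
\label{lem:cancellative}
  \begin{enumerate}
  \renewcommand{\labelenumi}{\emph{(\alph{enumi})}}
    \item If $g \in \C(W,W)$ is positive and $0 \leq r<\|g\|$, there is
      a dagger mono $k \colon K \to W$ with $K \neq 0$ and
      $k^\dag gk \geq r$.
    \item $\C$ is cancellative.
    \item For a C*-module $\M$, the formula
      $\|a\|_\infty=\inf_{Z \neq 0}\|Z \tensor a\|$ defines a
      C*-seminorm. The separated completion $\M_\infty$ is a
      cancellative C*-module, into which every cancellative submodule of
      $\M$ maps isometrically.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), take the dagger kernel of $(r-g)_+$. The nonzero morphism
  $(g-r)_+$ factors through it. For (b), apply (a) to $g=f^\dag f$. As
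  $Z \tensor K \neq 0$, we get $\|Z \tensor g\| \geq r$.

  For (c), the braiding and~\eqref{eq:interchange} give
  \[
    \|Z \tensor Z' \tensor a\| = \|Z' \tensor Z \tensor a\|
    \leq \min(\|Z \tensor a\|,\|Z' \tensor a\|),
  \]
  and $Z \tensor Z'$ is nonzero when $Z$ and $Z'$ are. So the C*-seminorms
  $\|Z \tensor (-)\|$ form a downward directed family, whose infimum is
  again one. The same inequality shows $\|Z \tensor a\|_\infty=\|a\|_\infty$
  for $Z \neq 0$. The last claim is clear, and by (b) it applies to $\C$.
\end{proof}

For $t \colon X \to Y$ in a C*-module, put
\[
  d(t) = \inf_{Z \neq 0}
  \mathrm{dist}\big(Z \tensor t,\; \C(Z \tensor X,Z \tensor Y)\big).
\]
This function is 1-Lipschitz, and does not change when the module is
enlarged.

\begin{lemma}
\label{lem:step}
  Every cancellative C*-module $\M$ is contained in a cancellative
  C*-module $\M'$ such that:
  \begin{enumerate}
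  \renewcommand{\labelenumi}{\emph{(\alph{enumi})}}
    \item for each $t \in \M(X,Y)$ there is a projection
      $u \in \M'(I,I)$ with
      $\|t(X \tensor u)-(Y \tensor u)t\| \geq d(t)$;
    \item for each positive $a \in \M(I,I)$ of norm one there is a
      dagger mono $s \in \M'(I,I)$ with $as=s$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Representations of $\M$ correspond to nondegenerate representations of
  the C*-algebra that completes the direct sum of its hom-spaces. Let
  $\pi_0$ be the sum of all cyclic ones, up to equivalence. Let $\kappa$
  be an infinite cardinal at least the dimension of $\pi_0$ and the
  number of objects, and let $\pi$ consist of $\kappa$ copies of $\pi_0$.

  Define $\M^\pi(X,Y)$ to be the space of bounded families of operators
  $b_W \colon \pi(W \tensor X) \to \pi(W \tensor Y)$ such that
  \[
    b_{W'}\,\pi(f \tensor X) = \pi(f \tensor Y)\,b_W
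    \qquad \mbox{for all } f \in \C(W,W').
  \]
  Put $(Z \tensor b)_W=b_{W \tensor Z}$. This is a C*-module, and it
  contains $\M$ by $a \mapsto (\pi(W \tensor a))_W$. We take
  $\M'=(\M^\pi)_\infty$.

  (a) For each $Z \neq 0$, the Hahn--Banach theorem gives a functional
  of norm at most one on $\M(Z \tensor X,Z \tensor Y)$ that vanishes on
  $\C(Z \tensor X,Z \tensor Y)$ and is at least $d(t)$ at $Z \tensor t$.
  Write it as $\inprod{\eta_Z}{\pi(-)\xi_Z}$, with vectors of norm at
  most one, using a different copy of $\pi_0$ for each $Z$. Let $u_W$
  project onto the closed span of the vectors $\pi(f)\xi_Z$, where
  $Z \neq 0$ and $f \in \C(Z \tensor X,W)$. These subspaces are
  invariant under $\C$, so $u \in \M^\pi(I,I)$. Also
  $u_{Z \tensor X}\xi_Z=\xi_Z$ and $u_{Z \tensor Y}\eta_Z=0$. The
  component at $I$ of $Z \tensor (t(X \tensor u)-(Y \tensor u)t)$ is
  \[
    \pi(Z \tensor t)\,u_{Z \tensor X} - u_{Z \tensor Y}\,\pi(Z \tensor t).
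  \]
  Pairing with $\xi_Z$ and $\eta_Z$ shows that its norm is at least
  $d(t)$. This holds for every $Z \neq 0$, as required.

  (b) We claim that every state of $\C(W,W)$ extends to a state of
  $\M(W,W)$ with value $1$ at $W \tensor a$. The states that do so form
  a weak*-compact convex set. By Hahn--Banach it suffices to find one
  that is at least $r$ at $g$, for given positive $g$ and
  $0 \leq r<\|g\|$. Take $k \colon K \to W$ from
  Lemma~\ref{lem:cancellative}(a). Since $\|K \tensor a\|=1$, some state
  $\psi$ of $\M(K,K)$ has $\psi(K \tensor a)=1$. Then
  $\psi(k^\dag(-)k)$ will do, by~\eqref{eq:interchange}.

  The spaces of fixed vectors of the operators $\pi(W \tensor a)$ form a
  subrepresentation of $\pi|_\C$. By the claim, its part in each copy of
  $\pi_0$ contains the GNS representation of $\C$ for any state of any
  $\C(W,W)$. But $\pi|_\C$ is a direct sum of at most $\kappa$ such GNS
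  representations. So it embeds isometrically into that
  subrepresentation, and this embedding is the required $s$.
\end{proof}

Recall that a unital C*-algebra $A \neq \field{C}$ is \emph{purely
infinite simple} when each $a \neq 0$ satisfies $xay=1$ for some $x,y$.
In such an algebra, each nonzero projection dominates the range of an
isometry. If $A$ is simple and unital, then
$A \tensor \mathcal{O}_\infty$ is purely infinite
simple~\cite[Chapter~4]{rordam}.

\begin{theorem}
\label{thm:simple}
  For a braided tensor C*-category $\C$ with dagger kernels and
  $I \neq 0$, the following are equivalent:
  \begin{enumerate}
  \renewcommand{\labelenumi}{\emph{(\alph{enumi})}}
    \item $\C$ has a full embedding into $\End(A)$ for a simple unital
      C*-algebra $A$;
    \item the same holds with $A$ purely infinite simple;
    \item $\C$ has no zero divisors and satisfies descent.
  \end{enumerate}
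\end{theorem}
\begin{proof}
  Lemma~\ref{lem:amplify} shows that (a) and (b) are equivalent.

  Assume (b), and identify $\C$ with its image. Nonzero endomorphisms of
  $A$ are isometric, so there are no zero divisors. In
  Definition~\ref{def:descent}, write $\rho,\rho',\sigma_n$ for
  $X,Y,Z_n$. Then~\eqref{eq:cauchy} says that
  \[
    \varepsilon_{k,n}=\|g_k\,\sigma_k\rho\sigma_n(1)-\sigma_k(h_n)\| \to 0.
  \]
  Choose isometries $s_n \in A$ with $\sigma_n(1)s_n=s_n$, and put
  $f_n=\rho'(s_n)^\dag h_n\rho(s_n)$. Multiply by
  $\sigma_k\rho'(s_n)^\dag$ on the left and $\sigma_k\rho(s_n)$ on the
  right. As $g_k$ is an intertwiner, this gives
  $\|g_k-\sigma_k(f_n)\| \leq \varepsilon_{k,n}$. So $f_n$ converges to
  some $f \in \rho'(1)A\rho(1)$, and $\|g_k-\sigma_k(f)\| \to 0$. For
  $a \in A$,
  \[
    \|f\rho(a)-\rho'(a)f\|
    = \|\sigma_k(f\rho(a)-\rho'(a)f)\|
    \leq 2\|a\|\,\|g_k-\sigma_k(f)\| \to 0.
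  \]
  Thus $f \in (\rho,\rho')$, and by fullness $f$ lies in $\C$. This
  proves (c).

  Assume (c). Put $\M_0=\overline{\T}_\infty$ and $\M_{n+1}=\M_n'$, and
  let $\M$ be the completion of the union. It is an absorbing
  cancellative C*-module. The algebra $A=\M(I,I)$ contains isometries
  with orthogonal ranges, so $A \neq \field{C}$. A positive $b \in A$ of
  norm one is at distance less than $1$ from a positive element of norm
  one in some $\M_n(I,I)$. By Lemma~\ref{lem:step}(b), $s^\dag bs$ is
  then invertible for some $s$. Hence $A$ is purely infinite simple.

  Let $t \colon X \to Y$ be central in $\M$. If $t'$ in $\M_n$ is within
  $\varepsilon$ of $t$, then $d(t') \leq 2\varepsilon$ by
  Lemma~\ref{lem:step}(a). So $d(t)=0$, and there are $Z_n \neq 0$ and
  $g_n$ in $\C$ with $\|Z_n \tensor t-g_n\| \to 0$. By
  \eqref{eq:interchange}, both
  \[
    Z_k \tensor g_n \qquad\mbox{and}\qquad
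    (c_{Z_n,Z_k} \tensor Y)(Z_n \tensor g_k)(c_{Z_n,Z_k} \tensor X)^\dag
  \]
  are close to $Z_k \tensor Z_n \tensor t$ for large $k,n$. Conjugate
  them with $Z_k \tensor c_{Z_n,X}$ and $Z_k \tensor c_{Z_n,Y}$. The
  first becomes $Z_k \tensor h_n$, where
  $h_n=c_{Z_n,Y}g_nc_{Z_n,X}^\dag$. By naturality of the braiding, the
  second becomes $g_k \tensor Z_n$. So~\eqref{eq:cauchy} holds, and
  descent gives $f$ in $\C$ with
  $\|t-f\|=\|Z_n \tensor (t-f)\| \to 0$. Hence $t=f$, and
  Lemma~\ref{lem:functor} gives (b).
\end{proof}

\begin{corollary}
  Let $G$ be any group. Every small full subcategory of its unitary
  representations that contains the unit and is closed under tensor
  products and kernels has a full embedding into the endomorphisms of a
  purely infinite simple C*-algebra.
\end{corollary}
\begin{proof}
  Given~\eqref{eq:cauchy}, slice $g_k$ with a unit vector of $Z_k$ to
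  get an operator $f_k \colon X \to Y$. Then
  $\|f_k \tensor Z_n-h_n\| \to 0$. So $f_k$ converges to an operator $f$
  with $\|f \tensor Z_n-h_n\| \to 0$, and~\eqref{eq:cauchy} gives
  $\|g_k-Z_k \tensor f\| \to 0$. Since each $g_k$ is equivariant, so is
  $f$.
\end{proof}

\section{Factors}
\label{sec:factors}

In this section $\C$ is a tensor W*-category with finite dagger
biproducts. The following notion is that of~\cite{longoroberts}, with
normality and faithfulness built in.

\begin{definition}
\label{def:inverse}
  A \emph{right inverse} of an object $Z \neq 0$ is a family of normal
  linear maps $R \colon \C(X \tensor Z,Y \tensor Z) \to \C(X,Y)$ such
  that:
  \begin{enumerate}
    \item $R(\id)=\id$ and $R((h \tensor Z)g(f \tensor Z))=hR(g)f$;
    \item $R(W \tensor g)=W \tensor R(g)$ for all $W$;
    \item $R$ is positive and faithful on every endomorphism algebra.
  \end{enumerate}
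  A \emph{left inverse}
  $L \colon \C(Z \tensor X,Z \tensor Y) \to \C(X,Y)$ is the mirror image
  of this. A left inverse $L$ of $Z$ and a right inverse $R$ of $Z'$
  \emph{commute} when $LR=RL$ on all
  $\C(Z \tensor X \tensor Z',Z \tensor Y \tensor Z')$.
\end{definition}

Because $\C$ has biproducts, these maps are completely positive. A
nonzero endomorphism $\rho$ of a factor $M$ \emph{has an expectation}
when there is a faithful normal conditional expectation from
$\rho(1)M\rho(1)$ onto $\rho(M)$. Equivalently, there is a faithful
normal unital completely positive map
$\varphi \colon \rho(1)M\rho(1) \to M$ with $\varphi\rho=\id$. We call
$\varphi$ a left inverse too. It satisfies
$\varphi(\rho(a)x\rho(b))=a\varphi(x)b$.

We use two standard results.
\begin{itemize}
  \item \emph{Takesaki's theorem}~\cite{takesaki}. Let $\psi$ be a
    faithful normal semifinite weight on a von Neumann algebra, whose
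    restriction to a von Neumann subalgebra $N$ is semifinite. Then $N$
    is invariant under the modular group of $\psi$ if and only if there
    is a $\psi$-preserving normal conditional expectation onto $N$. Such
    an expectation is faithful.
  \item \emph{Amalgamated free products}~\cite{ueda,giorgettiyuan}. Let
    von Neumann algebras $M_i$ have faithful normal conditional
    expectations $E_i$ onto a common subalgebra $B$. A \emph{reduced
    word} is a product $x_1 \cdots x_n$ with $x_j \in \ker E_{i_j}$ and
    $i_j \neq i_{j+1}$. There is a von Neumann algebra generated by the
    $M_i$, unique up to isomorphism, with a faithful normal expectation
    $E$ onto $B$ that extends the $E_i$ and vanishes on reduced words.
    It has an $E$-preserving normal expectation onto each $M_i$, which
    vanishes on all reduced words other than those from $\ker E_i$.
\end{itemize}

Suppose now that $\C(I,I)=\field{C}$, and that each $Z \neq 0$ has a
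right inverse $R_Z$. Then $W \tensor (-)$ is faithful for $W \neq 0$.
For if $g$ has domain $X \neq 0$ and $W \tensor g=0$, then
$W \tensor R_X(g^\dag g)=0$, so the scalar $R_X(g^\dag g)$ vanishes.

We describe a W*-module by its \emph{linking algebra}, the von Neumann
algebra of bounded matrices of morphisms indexed by the objects. Let $B$
be that of $\C$. Since the objects form a free monoid, $W \tensor (-)$
acts on a linking algebra as a normal $*$-homomorphism $\theta_W$, with
$\theta_W(1)=\sum_X \id_{W \tensor X}$. We need the following modules.
\begin{itemize}
  \item For $Z \neq 0$, let $\M_Z(X,Y)$ consist of the bounded matrices
    $(t_{mn})_{m,n \geq 0}$ with
    $t_{mn} \in \C(X \tensor Z^{\tensor n},Y \tensor Z^{\tensor m})$.
    Include $f \in \C$ as the diagonal matrix
    $(f \tensor Z^{\tensor n})_n$, and let $W \tensor (-)$ act
    entrywise. Put
    \[
      E_Z(t)=\sum_{n \geq 0} 2^{-n-1}R_Z^n(t_{nn}).
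    \]
    The matrix with identities in the positions $(n+1,n)$ is a dagger
    mono $v_Z \colon Z \to I$.
  \item Fix a II$_1$ factor $P$ with trace $\tau$. The module with
    linking algebra $N=B \mathbin{\bar\tensor} P$ has $\theta_W$ acting
    on the first factor, and expectation $\id \tensor \tau$.
\end{itemize}
Write $M_i$ for the linking algebras of all these modules. By
Definition~\ref{def:inverse}, each has a faithful normal expectation
$E_i$ onto $B$ that commutes with every $\theta_W$. Let $(\widehat M,E)$
be their free product over $B$, and put
$\M(X,Y)=\id_Y\,\widehat M\,\id_X$.

\begin{lemma}
\label{lem:freemodule}
  $\M$ is an absorbing W*-module, and $E\theta_W=\theta_WE$.
\end{lemma}
\begin{proof}
  For $W=0$ put $\theta_W=0$. For $W \neq 0$, the map $\theta_W$ is
  faithful on each $M_i$ and sends $\ker E_i$ into itself. Hence $E$
  restricts to a faithful normal expectation from the von Neumann
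  algebra generated by the $\theta_W(M_i)$ onto $\theta_W(B)$, and it
  vanishes on reduced words in these subalgebras. By uniqueness of the
  free product, $\theta_W$ extends to a faithful normal
  $*$-homomorphism on $\widehat M$ that commutes with $E$.

  The identity $\theta_W\theta_{W'}=\theta_{W \tensor W'}$ holds on
  generators, hence everywhere. So does~\eqref{eq:interchange}, which
  says that $\sum_X f \tensor X \in B$ intertwines $\theta_Z$ and
  $\theta_{Z'}$. The $v_Z$ make $\M$ absorbing.
\end{proof}

The next proof is the usual mixing argument for free products;
compare~\cite{ipp}.

\begin{lemma}
\label{lem:freecentral}
  Every central morphism of $\M$ lies in $\C$.
\end{lemma}
\begin{proof}
  A central morphism is an element $t \in \widehat M$ that commutes with
  $P=1 \tensor P$. Let $E_N$ be the expectation onto $N$. As $P$ is a
  factor, $E_N(t) \in B$. It remains to show that $t'=t-E_N(t)$ is zero.

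  Let $\chi$ be a normal state of $B$, put $\omega=\chi E$, and let $\xi$
  be its GNS vector. Since $E=(\id \tensor \tau)E_N$, conjugation by a
  unitary $u \in P$ preserves $\omega$. So
  $U_u(x\xi)=uxu^\dag\xi$ defines a unitary, which fixes $t'\xi$.

  The vector $t'\xi$ is orthogonal to $N\xi$. It therefore lies in the
  closed span of the vectors $x\xi$ with $x=x_0x'x_1$, where $x_0,x_1$
  lie in the algebraic tensor product of $B$ and $P$, and $x'$ is a
  reduced word whose first and last letters come from free factors other
  than $N$. For two such elements $x$ and $y=y_0y'y_1$,
  \[
    E_N(y^\dag ux)
    = y_1^\dag\,E_N\big(y'^\dag\,E(y_0^\dag ux_0)\,x'\big)\,x_1,
  \]
  because the centred part of $y_0^\dag ux_0$ yields a reduced word of
  length at least three. Choose unitaries $u_n \in P$ tending weakly to
  $0$. Then $E(y_0^\dag u_nx_0) \to 0$ in norm, so
  \[
    \inprod{y\xi}{U_{u_n}x\xi}
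    = \omega\big(E_N(y^\dag u_nx)\,u_n^\dag\big) \to 0.
  \]
  Thus $U_{u_n}$ tends weakly to $0$ on that closed span, which forces
  $t'\xi=0$. As $\chi$ was arbitrary and $E$ is faithful, $t'=0$.
\end{proof}

\begin{proposition}
\label{prop:factor}
  If $\C(I,I)=\field{C}$ and every nonzero object has a right inverse,
  then $\C$ has an exact full embedding into $\End(M)$ for a
  $\sigma$-finite factor $M$. If an object $W$ has a left inverse that
  commutes with the chosen right inverses, then its image has an
  expectation.
\end{proposition}
\begin{proof}
  Put $M=\M(I,I)$ and apply Lemma~\ref{lem:functor}. The centre of $M$
  is $\C(I,I)$ by Lemma~\ref{lem:freecentral}, and $E$ is a faithful
  normal state on $M$. The embedding is exact because the inclusion of
  $\C$ in $\M$ is normal, and so preserves support projections.

  Let $L$ be a left inverse of $W$ as stated, and put $\theta=\theta_W$
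  and $p=\theta(1)$. Applying $L$ entrywise, or $L \tensor \id$ on $N$,
  gives faithful normal unital completely positive maps
  $\Lambda_i \colon pM_ip \to M_i$ with $\Lambda_i\theta=\id$. They
  restrict to $L$ on $pBp$, by the mirror image of
  Definition~\ref{def:inverse}(2). Since $L$ commutes with every $R_Z$,
  we have $E_i\Lambda_i=LE_i$.

  Take a faithful normal semifinite weight $\chi$ on $B$, and let
  $\psi=\chi LE$, which is such a weight on $p\widehat Mp$. It is
  preserved by the expectation onto $pM_ip$. There it equals
  $\chi E_i\Lambda_i$, so it is also preserved by the expectation
  $\theta\Lambda_i$ onto $\theta(M_i)$. Moreover $\psi\theta=\chi E$ is
  semifinite on $\widehat M$ and on each $M_i$. By Takesaki's theorem,
  the modular group of $\psi$ leaves each $\theta(M_i)$ invariant. Hence
  it leaves $\theta(\widehat M)$ invariant, and the theorem now gives a
  faithful normal expectation from $p\widehat Mp$ onto
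  $\theta(\widehat M)$. Cutting down by $\theta(\id_I)=\id_W$ gives one
  from $\M(W,W)$ onto $W \tensor M$. Conjugate it with $v_W$.
\end{proof}

For the converse we must produce right inverses from left inverses.
Fullness is what makes this possible.

\begin{proposition}
\label{prop:converse}
  Suppose $\C$ has a full embedding into $\End(M)$, for a
  $\sigma$-finite factor $M$, under which all nonzero objects have
  expectations. Then one can choose a left and a right inverse for each
  nonzero object, so that all the left ones commute with all the right
  ones.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:amplify} we may take $M$ of type III. Every nonzero
  endomorphism is then unitarily isomorphic to a unital one. So we may
  assume that $\C$ is a full subcategory of $\End(M)$ whose nonzero
  objects are unital. Fix a left inverse $\varphi_\sigma \colon M \to M$
  for each of them. It maps $(\sigma\rho,\sigma\rho')$ into
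  $(\rho,\rho')$, and is a left inverse in the sense of
  Definition~\ref{def:inverse}.

  Fix $\sigma \neq 0$. Let $\rho \neq 0$ have any left inverse $\varphi$,
  and let $\omega=\omega_0\varphi_\sigma\varphi$ for a faithful normal
  state $\omega_0$. The expectation $\rho\varphi$ preserves $\omega$. So
  the modular group of $\omega$ leaves $\rho(M)$ invariant, and with it
  $\rho(M)' \cap M=(\rho,\rho)$. Restrict the $\omega$-preserving
  expectation onto $(\rho,\rho)$ to a faithful normal expectation
  $R \colon (\rho\sigma,\rho\sigma) \to (\rho,\rho)$. Since $M$ is a
  factor, $\varphi$ is scalar on $(\rho,\rho)$, and
  $\varphi_\sigma\varphi$ on $(\rho\sigma,\rho\sigma)$. Hence
  \begin{equation}
  \label{eq:right}
    \varphi(hR(g)) = \varphi_\sigma\varphi(hg)
    \qquad \mbox{for all } h \in (\rho,\rho).
  \end{equation}
  This determines $R(g)$, as $\varphi$ is faithful. Write
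  $R^{\rho,\varphi}$ for this map.

  Let $\rho'$ have left inverse $\varphi'$, and let $w,w'$ be the
  injections into $\rho \oplus \rho'$. That object has the left inverse
  $\psi=\frac12(\varphi(w^\dag(-)w)+\varphi'(w'^\dag(-)w'))$. Checking
  \eqref{eq:right} shows that
  \[
    R^{\rho,\varphi}(g)
    = w^\dag R^{\rho \oplus \rho',\psi}(wgw^\dag)\,w,
  \]
  and likewise for $w'$. Take $\rho'=\rho$ and use that
  $R^{\rho \oplus \rho,\psi}$ is bimodular with respect to $w'w^\dag$.
  It follows that $R^{\rho,\varphi}$ does not depend on $\varphi$, and
  so these maps are compatible with biproducts. Thus
  $R(g)=w'^\dag R(w'gw^\dag)w$ defines $R$ on every
  $(\rho\sigma,\rho'\sigma)$. Condition~1 of
  Definition~\ref{def:inverse} is bimodularity in a biproduct of the
  objects involved, and condition~3 holds by construction.

  By using biproducts again, it suffices to check condition~2 and
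  commutation on endomorphism algebras. Let $\mu \neq 0$, and compute
  $R$ for $\mu\rho$ with the left inverse $\varphi\varphi_\mu$. For
  $g \in (\rho\sigma,\rho\sigma)$ and $h \in (\mu\rho,\mu\rho)$,
  \[
    \varphi\varphi_\mu(h\,\mu(Rg))
    = \varphi(\varphi_\mu(h)\,Rg)
    = \varphi_\sigma\varphi(\varphi_\mu(h)\,g)
    = \varphi_\sigma\varphi\varphi_\mu(h\,\mu(g)).
  \]
  So $R\mu=\mu R$ by~\eqref{eq:right}. For
  $g \in (\mu\rho\sigma,\mu\rho\sigma)$ and $h \in (\rho,\rho)$,
  \[
    \varphi(h\,\varphi_\mu(Rg))
    = \varphi\varphi_\mu(\mu(h)\,Rg)
    = \varphi_\sigma\varphi\varphi_\mu(\mu(h)\,g)
    = \varphi_\sigma\varphi(h\,\varphi_\mu(g)).
  \]
  So $R\varphi_\mu=\varphi_\mu R$.
\end{proof}

Propositions~\ref{prop:factor} and~\ref{prop:converse} together give the
characterisation.

\begin{theorem}
\label{thm:factor}
  For a tensor W*-category $\C$ with finite dagger biproducts, the
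  following are equivalent:
  \begin{enumerate}
  \renewcommand{\labelenumi}{\emph{(\alph{enumi})}}
    \item $\C$ has a full embedding into $\End(M)$, for a
      $\sigma$-finite factor $M$, that sends every nonzero object to an
      endomorphism with an expectation;
    \item $\C(I,I)=\field{C}$, and the nonzero objects have left and
      right inverses such that every left one commutes with every right
      one.
  \end{enumerate}
  In that case the embedding can be chosen exact, with $M$ of type III
  and all nonzero objects sent to unital endomorphisms.
\end{theorem}
\begin{proof}
  In (a), $\C(I,I)$ is the centre of $M$. The last claim follows from
  Lemma~\ref{lem:amplify}, as at the start of the previous proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We end with the role of duals and with the limits of our results.

\subsection{Dimension}

If the unit is simple and all objects have duals, then closing a wire on
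the left or on the right gives faithful left and right inverses. They
commute because they close different wires. So
Theorem~\ref{thm:factor} contains the known realisation of such
categories over type III factors.

Duals are far from necessary. For a basic example, take the finite
biproducts of objects $X^{\tensor n}$ with endomorphism algebras
$\field{C}[S_n]$ and no nonzero morphisms between different powers. The
object $X$ has no dual. Discarding the permutations that move the first
point is a left inverse of $X$, and discarding those that move the last
point is a right inverse commuting with it. Composites and averages
provide inverses for the other objects.

\subsection{Kernels and braidings}

Theorems~\ref{thm:mitchell} and~\ref{thm:factor} need no braiding and
give exact embeddings. Theorem~\ref{thm:simple} is weaker on both
counts. The seminorm of Lemma~\ref{lem:cancellative} uses the braiding,
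and we do not claim that the resulting embedding is exact. The proof
that (a) implies (c) does not use the braiding. We do not know whether
(c) suffices without one.

\subsection{Endomorphisms without expectations}

We have not characterised the full subcategories of $\End(M)$ when
expectations are not required. Proposition~\ref{prop:factor} gives a
sufficient condition. Here is a necessary one, which has no counterpart
for C*-algebras.

\begin{proposition}
\label{prop:snake}
  Let $\C$ have a full embedding into $\End(M)$ for a von Neumann
  algebra $M$. If $f \colon X \tensor Z \to X'$ and
  $g \colon Y' \to Z \tensor Y$ satisfy $(f \tensor Y)(X \tensor g)=0$,
  then there is a projection $p \in \C(Z,Z)$ with $f(X \tensor p)=0$ and
  $(p \tensor Y)g=g$.
\end{proposition}
\begin{proof}
  Write $\rho,\rho',\sigma$ for the images of $X,X',Z$. The hypothesis
  says $f\rho(g)=0$. Hence
  $f\rho(\sigma(a)g)=\rho'(a)f\rho(g)=0$ for all $a \in M$. Let $p$ be
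  the join of the range projections of the elements $\sigma(a)g$. Then
  $p \leq \sigma(1)$ commutes with $\sigma(M)$, so $p$ lies in $\C$ by
  fullness. Clearly $pg=g$, and $f\rho(p)=0$ because $\rho$ is normal.
\end{proof}

Whether this condition is also sufficient is left open.

\appendix
\section{A Hilbert category without a von Neumann algebra}
\label{sec:example}

Fix a nonprincipal ultrafilter on the positive integers, and let
$X_d=\field{C}^d$ be the defining representation of the orthogonal group
$O(d)$. An object of $\cat{H}$ is a sequence $(Y_d)$, where $Y_d$ is a
subrepresentation of $X_d^{\tensor n_1} \oplus \cdots \oplus
X_d^{\tensor n_k}$ and the exponents do not depend on $d$. Morphisms are
bounded sequences of intertwiners, modulo those whose norms tend to zero
along the ultrafilter. Dagger, biproducts, tensor products and symmetry
are defined termwise.

By the first fundamental theorem for $O(d)$, intertwiners between tensor
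powers are spanned by pairings, whose number does not depend on $d$. So
the hom-spaces of $\cat{H}$ are finite-dimensional. Projections lift to
sequences of projections, and hence split. It follows that $\cat{H}$ is
a tensor W*-category and a Hilbert category in the sense
of~\cite{heunen}, with $\cat{H}(I,I)=\field{C}$.

\begin{proposition}
  $\cat{H}$ has a full embedding into $\End(A)$ for a purely infinite
  simple C*-algebra $A$. It has no full embedding into $\End(M)$ for a
  von Neumann algebra $M$, and no symmetric strong monoidal dagger
  functor to $\Hilb$ with unitary coherence maps that preserves zero
  morphisms.
\end{proposition}
\begin{proof}
  Clearly there are no zero divisors. For $Z \neq 0$, the normalised
  partial traces over $Z_d$ are contractions. They induce a contraction
  $L$ with $L(Z \tensor h)=h$ and $L(g \tensor W)=L(g) \tensor W$.
  Given~\eqref{eq:cauchy}, apply this for $Z_k$ and put $f_k=L(g_k)$.
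  Then $\|f_k \tensor Z_n-h_n\| \to 0$. So $f_k$ converges to some $f$
  with $\|f \tensor Z_n-h_n\| \to 0$, and hence
  $\|g_k-Z_k \tensor f\| \to 0$. Thus descent holds, and
  Theorem~\ref{thm:simple} applies.

  Now let $X=(X_d)$, so that $\cat{H}(X,X)=\field{C}$. The unit vectors
  $d^{-1/2}\sum_i e_i \tensor e_i$ define a dagger mono
  $r \colon I \to X \tensor X$, invariant under the symmetry. In each
  term, $(r^\dag \tensor X)(X \tensor r)$ is $1/d$ times the identity.
  So it is zero in $\cat{H}$. For a full embedding into $\End(M)$,
  Proposition~\ref{prop:snake} would give $p \in \{0,\id\}$, and either
  value forces $r=0$.

  Finally, a functor to $\Hilb$ as stated would send $r$ to a symmetric
  unit vector, that is, a symmetric Hilbert--Schmidt matrix $T \neq 0$.
  It would send $(r^\dag \tensor X)(X \tensor r)$ to $TT^\dag$, which is
  not zero.
\end{proof}

\end{document}
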